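\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\Law}{law}

\numberwithin{equation}{section}

\begin{document}

\title{SPDEs for Gaussian Path Sampling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hairer, Stuart, Voss and Wiberg showed that the law of a linear
  Gaussian signal, given a noisy observation path, is the invariant
  measure of an ergodic linear SPDE. We give a short, self-contained
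  proof of this theorem, including exponential convergence in total
  variation. The idea is to evaluate the drift of the SPDE at the true
  signal. By the It\^o isometry the result is independent of the
  observation, and this identifies the conditional law one eigenmode at
  a time. The same argument covers fixed end-points and bridges.
\end{abstract}


\section{Introduction}

Langevin dynamics can be used to sample conditional distributions. If a
pair $(X,Y)$ of finite dimensional random vectors has density
proportional to $\exp(-V(x,y))$, then the law of $X$ given $Y=y$ is
invariant for
\begin{equation}\label{e:Langevin}
  \frac{dx}{dt} = -\nabla_x V(x,y) + \sqrt2\,\frac{dW}{dt}.
\end{equation}
Suppose that $V$ is quadratic, so that $\nabla_xV(x,y)=-\CL(x-M(y))$
with $\CL$ a negative definite matrix, and put $\xi=\nabla_xV(X,Y)$.
Gaussian integration by parts shows that $\xi$ is independent of $Y$ and
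has law $\CN(0,-\CL)$. Conversely, these two properties determine the
conditional law of~$X$, because $X=M(Y)-\CL^{-1}\xi$. Neither property
refers to a density, and we will see that on path space both can be
checked in a few lines.

The path space version of \eqref{e:Langevin} is a stochastic partial
differential equation (SPDE). It was proposed in \cite{SVW04} and, for
bridges, in \cite{RV05}. The main result of Hairer, Stuart, Voss and
Wiberg \cite[Theorem~4.1]{HSVW05} states that, for the Kalman-Bucy model,
this SPDE is well-posed and ergodic, and samples the signal conditioned
on the observation. The nonlinear theory of \cite{HSV07} takes the
Gaussian theory as its starting point. We know of three earlier ways to
identify the conditional law.

\begin{itemize}
\item The proof in \cite{HSVW05} inverts the covariance of the pair
  $(X,Y)$ by means of Green's functions. It then conditions in Hilbert
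  space, using measurable extensions of linear maps, and justifies a
  Schur complement formula for unbounded operators. Path continuity and
  ergodicity are quoted from \cite{IMMTZ90,DZ96}.

\item One can find the density of the posterior with respect to the
  prior, as in \cite{HSV11}, and then show that the reweighted measure is
  the required Gaussian. This is done in \cite{ALS13} for abstract
  inverse problems, with a weak equation for the mean like the one used
  below. Kurisaki \cite{Kur25,Kur26} does it for the Kalman-Bucy model,
  using Girsanov's theorem and a Riccati equation.

\item The method of complementary models, due to Weinert and Desai
  \cite{WD81} and extended by Adams, Willsky and Levy \cite{AWL84},
  constructs a process which is orthogonal to the observation and which,
  together with it, spans the underlying noise. Inverting the combined
  system gives two-point boundary value problems, driven by white noise,
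  for the smoother and its error.
\end{itemize}

The third method is the closest to ours. The path space version of $\xi$
is a complementary process, the idea of using its orthogonality to $Y$
belongs to \cite{WD81,AWL84}, and identity \eqref{e:key} below is a weak
form of their error equation. Our simplification is to obtain $\xi$ from
the drift of the SPDE and to test it against the eigenfunctions
of~$\CL$. Each test returns one Fourier coefficient of the smoothing
error, so there is no spanning property to prove and no combined system
to invert. In the same basis the SPDE is a family of independent scalar
equations. We need no Green's function, conditioning formula, change of
measure or Riccati equation, and no ergodic theory for SPDEs. The tools
are the Riesz representation theorem, the spectral theorem with the
min-max principle, the It\^o isometry, Kolmogorov's continuity criterion,
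and the independence of uncorrelated jointly Gaussian families.

Section~\ref{S:OU} treats diagonal linear equations in Hilbert space, and
section~\ref{S:KB} states and proves the theorem. In section~\ref{S:ends}
we add end-point observations, which yields the other three sampling
theorems of \cite{HSVW05}. Section~\ref{S:conc} concludes.

\medskip

As in \cite{HSVW05}, the processes $X,Y$ are indexed by $u\in[0,1]$,
while the sampler $x$ evolves in the time $t\ge0$. Results of that paper
are numbered as in its arXiv version, and none of them is used in our
proofs. The letter $c$ denotes positive constants which may change from
line to line.


\section{Ornstein-Uhlenbeck Processes}
\label{S:OU}

Let $\CL$ be a self-adjoint operator on a real Hilbert space $\CH$, with
an orthonormal basis of eigenvectors $(\phi_k)_{k\ge1}$ such that
\begin{equation}\label{e:spec}
  \CL\phi_k=-\lambda_k\phi_k,\qquad
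  0<\lambda_1\le\lambda_2\le\cdots,\qquad \lambda_k\ge ck^2 .
\end{equation}
Put $\CC=-\CL^{-1}$. For $M\in\CH$, the Gaussian measure $\CN(M,\CC)$ is
the law of $M+\sum_k\lambda_k^{-1/2}\alpha_k\phi_k$, where the $\alpha_k$
are independent $\CN(0,1)$ variables. Let $w$ be a cylindrical Wiener
process, with coordinates $\beta_k$ in this basis. A \emph{mild solution}
of
\begin{equation}\label{e:OU}
  \frac{dx}{dt}=\CL(x-M)+\sqrt2\,\frac{dw}{dt},\qquad x(0)=x_0,
\end{equation}
is a continuous $\CH$-valued process satisfying
\begin{equation}\label{e:mild}
  x(t)=M+\e^{t\CL}(x_0-M)+z(t),
\end{equation}
where $z=\sum_kz_k\phi_k$ and
$z_k(t)=\sqrt2\int_0^t\e^{-\lambda_k(t-s)}\,d\beta_k(s)$. The $z_k(t)$
are independent centred Gaussians with variances
$q_k(t)=(1-\e^{-2\lambda_kt})/\lambda_k$, and the semigroup property
makes $x$ a Markov process. We write
$\|\mu-\nu\|_\TV=\sup_E|\mu(E)-\nu(E)|$. The following lemma is
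classical; we include a direct proof.

\begin{lemma}\label{L:OU}
  For all $x_0,M\in\CH$, equation \eqref{e:OU} has a unique mild
  solution. Its only invariant probability measure is $\mu=\CN(M,\CC)$,
  and there is a constant $K$, depending only on $\CL$, such that
  \begin{equation}\label{e:rate}
    \|\Law(x(t))-\mu\|_\TV\le K\,(1+\|x_0-M\|)\,\e^{-\lambda_1t}
    \qquad\forall t\ge0 .
  \end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{e:mild} determines $x$, so for the first claim we only
need a continuous version of~$z$. For $\delta>0$ we have
\[
  \E|z_k(t+\delta)-z_k(t)|^2
  =(1-\e^{-\lambda_k\delta})^2q_k(t)+q_k(\delta)
  \le\frac{2(1-\e^{-\lambda_k\delta})}{\lambda_k}
  \le2\delta^{1/4}\lambda_k^{-3/4},
\]
which is summable in $k$. Minkowski's inequality in $L^5(\Omega)$,
applied to the sum of the squares of these Gaussian increments, gives
$\E\|z(t+\delta)-z(t)\|^{10}\le c\,\delta^{5/4}$. Since $5/4>1$,
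Kolmogorov's criterion \cite[Theorem~3.3]{DZ92} provides the continuous
version.

If $x(0)$ has law $\mu$ and is independent of $w$, then the coordinates
of $x(t)-M$ are independent centred Gaussians with variances
$\e^{-2\lambda_kt}/\lambda_k+q_k(t)=1/\lambda_k$. Thus $\mu$ is
invariant.

Now fix $t>0$. The solutions started at $x_0$ and at $x_0'\ne x_0$ differ
by the deterministic vector $h=\e^{t\CL}(x_0-x_0')$. Write
$h_k=\scal{\phi_k,h}$. Since $\lambda/(\e^{2\lambda t}-1)$ decreases
in~$\lambda$,
\[
  r^2:=\sum_k\frac{h_k^2}{q_k(t)}
  \le\frac{\lambda_1}{\e^{2\lambda_1t}-1}\,\|x_0-x_0'\|^2 .
\]
The variable $\eta=r^{-2}\sum_kh_kz_k(t)/q_k(t)$ has law $\CN(0,r^{-2})$.
It is uncorrelated with $z(t)-\eta h$, and hence independent of it.
Adding $h$ to $z(t)$ therefore amounts to adding $1$ to $\eta$, so the
laws of the two solutions at time $t$ are at distance at most
$\|\CN(0,r^{-2})-\CN(1,r^{-2})\|_\TV\le r$. Averaging over $x_0'$ with
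respect to $\mu$ gives
\[
  \|\Law(x(t))-\mu\|_\TV
  \le\Bigl(\frac{\lambda_1}{\e^{2\lambda_1t}-1}\Bigr)^{1/2}
     \Bigl(\|x_0-M\|+\Bigl(\sum_k\lambda_k^{-1}\Bigr)^{1/2}\Bigr).
\]
This proves \eqref{e:rate} for $t\ge1$, and for $t\le1$ it suffices that
the distance is at most~$1$. Finally, integrating over $x_0$ and using
dominated convergence shows that every invariant probability measure
equals~$\mu$.
\end{proof}

\begin{remark}
  Since $\lambda_1=\|\CC\|^{-1}$, this is the form of ergodicity stated
  in \cite[Lemma~2.2]{HSVW05}, with the same rate. It also gives
  convergence of time averages. By the Markov property and
  \eqref{e:rate}, the probability of a shift-invariant event does not
  depend on $x_0$, and so equals $0$ or $1$ by L\'evy's zero-one law.
  Birkhoff's theorem therefore applies from every starting point.
\end{remark}


\section{The Kalman-Bucy Filter/Smoother}
\label{S:KB}

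Let the $\R^m$-valued signal $X$ and the $\R^n$-valued observation $Y$
solve
\begin{equation}\label{e:SDE}
\begin{aligned}
  dX&=A_{11}X\,du+B_{11}\,dW_x, &\qquad X(0)&\sim\CN(x^-,\Lambda),\\
  dY&=A_{21}X\,du+B_{22}\,dW_y, & Y(0)&=0,
\end{aligned}
\end{equation}
on $[0,1]$, where $X(0)$ and the standard Brownian motions $W_x,W_y$ are
independent. As in \cite{HSVW05}, the matrices $\Lambda$,
$B_{11}B_{11}^*$ and $B_{22}B_{22}^*$ are invertible, while $A_{11}$ and
$A_{21}$ are arbitrary. Set
\[
  \Sigma_i=(B_{ii}B_{ii}^*)^{-1},\qquad D=\partial_u-A_{11},\qquad
  L=(\partial_u+A_{11}^*)\Sigma_1D-A_{21}^*\Sigma_2A_{21}.
\]
With this notation the sampling equation of \cite{HSVW05} reads
\begin{subequations}\label{e:SPDE}
\begin{gather}
  \partial_tx=Lx+A_{21}^*\Sigma_2\frac{dY}{du}+\sqrt2\,\partial_tw,
    \label{e:SPDEa}\\
  \Sigma_1Dx(t,0)=\Lambda^{-1}\bigl(x(t,0)-x^-\bigr),\qquad Dx(t,1)=0,
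    \label{e:SPDEb}\\
  x(0,\cdot)=x_0,\label{e:SPDEc}
\end{gather}
\end{subequations}
where the path $Y$ is held fixed and $\partial_tw$ is space-time white
noise.

We use the notion of solution from \cite[Remark~3.1]{HSVW05}. Let
$\CH=L^2([0,1],\R^m)$, write $H^s$ for the corresponding Sobolev spaces,
and let $\CL$ be $L$ on the domain
\[
  \CD(\CL)=\bigl\{f\in H^2\bigm|
     \Sigma_1Df(0)=\Lambda^{-1}f(0),\ Df(1)=0\bigr\}.
\]
Let $M=M(Y)$ be the $C^1$ function which solves
\begin{equation}\label{e:BVP}
  -LM=A_{21}^*\Sigma_2\frac{dY}{du},\qquad
  \Sigma_1DM(0)=\Lambda^{-1}\bigl(M(0)-x^-\bigr),\qquad DM(1)=0,
\end{equation}
the differential equation being understood in the sense of distributions
on $(0,1)$. Lemma~\ref{L:BVP} shows that there is exactly one such
function. A mild solution of \eqref{e:SPDE} is then a mild solution of
\eqref{e:OU} with this $\CL$ and this~$M$.

\begin{theorem}\label{T:main}
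  For every continuous path $Y$ and every $x_0\in\CH$, the SPDE
  \eqref{e:SPDE} has a unique mild solution. It is ergodic: its only
  invariant probability measure is $\mu_Y=\CN(M(Y),-\CL^{-1})$, and
  \eqref{e:rate} holds with $\mu=\mu_Y$ and with $K,\lambda_1$
  independent of $Y$ and $x_0$. If $(X,Y)$ solves \eqref{e:SDE}, then
  $\mu_Y$ is the conditional distribution of $X$ given~$Y$.
\end{theorem}

We prepare the proof with two lemmas. The first is the usual weak
formulation of a boundary value problem, and the second contains all the
probability needed to identify the conditional law.

\bigskip

A dot denotes the Euclidean scalar product. For $f\in H^1$ and continuous
$g$ we define
\[
  \int_0^1f\cdot dg=f(1)\cdot g(1)-f(0)\cdot g(0)-\int_0^1f'\cdot g\,du .
\]
This agrees with $\int_0^1f\cdot g'\,du$ when $g\in H^1$, and with the
Wiener integral when $g$ is a Brownian motion. Put
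\begin{align*}
  a(f,g)&=f(0)\cdot\Lambda^{-1}g(0)
     +\int_0^1\Sigma_1Df\cdot(dg-A_{11}g\,du)
     +\int_0^1\Sigma_2A_{21}f\cdot A_{21}g\,du,\\
  \ell(f)&=f(0)\cdot\Lambda^{-1}x^-+\int_0^1\Sigma_2A_{21}f\cdot dY .
\end{align*}
The form $a$ is defined, and symmetric, for $f,g\in H^1$. It is also
defined for $f\in H^2$ and continuous $g$. In that case, writing out the
integral against $dg$ gives
\begin{equation}\label{e:parts}
  a(f,g)=-\scal{Lf,g}+\Sigma_1Df(1)\cdot g(1)
     +\bigl(\Lambda^{-1}f(0)-\Sigma_1Df(0)\bigr)\cdot g(0).
\end{equation}
Both boundary terms vanish when $f\in\CD(\CL)$.

\begin{lemma}\label{L:BVP}
  The operator $\CL$ is self-adjoint and has an orthonormal eigenbasis
  satisfying \eqref{e:spec}. For every continuous $Y$, problem
  \eqref{e:BVP} has a unique solution $M$. The map $Y\mapsto M$ is
  continuous from the uniform norm to $H^1$, and $a(f,M)=\ell(f)$ for all
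  $f\in H^1$.
\end{lemma}

\begin{proof}
Variation of constants expresses $f$ through $f(0)$ and $Df$, and shows
that $a(f,f)\ge c\|f\|_{H^1}^2$. So $a$ is an equivalent scalar product
on $H^1$. Given $b\in\R^m$ and a continuous $\R^m$-valued function $y$,
the Riesz theorem yields a unique $g\in H^1$, depending continuously on
$(b,y)$, such that
\begin{equation}\label{e:weak}
  a(f,g)=f(0)\cdot b+\int_0^1f\cdot dy\qquad\forall f\in H^1 .
\end{equation}
Write $p=\Sigma_1Dg$. Test functions $f$ with compact support in $(0,1)$
give $-Lg=y'$, that is,
\[
  (p+y)'=A_{21}^*\Sigma_2A_{21}g-A_{11}^*p .
\]
Hence $p+y\in H^1$ and $g\in C^1$. For any $g\in C^1$ with $-Lg=y'$,
integrating $f'\cdot(p+y)$ by parts shows that the two sides of
\eqref{e:weak} differ by
\begin{equation}\label{e:bdry}
  f(1)\cdot p(1)+f(0)\cdot\bigl(\Lambda^{-1}g(0)-p(0)-b\bigr).
\end{equation}
Therefore \eqref{e:weak} is equivalent to
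\[
  g\in C^1,\qquad -Lg=y',\qquad p(0)=\Lambda^{-1}g(0)-b,\qquad p(1)=0 .
\]
The choice $b=\Lambda^{-1}x^-$, $y=A_{21}^*\Sigma_2Y$ proves the claims
about~$M$.

If instead $b=0$ and $y'=h\in\CH$, then $p\in H^1$ and so
$g\in\CD(\CL)$. Thus $-\CL$ maps $\CD(\CL)$ bijectively onto $\CH$, and
its inverse satisfies $a(f,\CC h)=\scal{f,h}$ for $f\in H^1$. It follows
that $\CC$ is symmetric and strictly positive, and it is compact because
it is bounded into $H^1$. So $-\CL$ is the self-adjoint operator
associated with the form $a$, and has an orthonormal eigenbasis. By the
min-max principle, its eigenvalues are at least $c$ times those of the
form $\|f\|_{H^1}^2$. The latter are the Neumann eigenvalues
$1+\pi^2j^2$, $j\ge0$, each with multiplicity $m$, and \eqref{e:spec}
follows.
\end{proof}

\begin{lemma}\label{L:xi}
  Let $(X,Y)$ solve \eqref{e:SDE}, and for deterministic $f\in H^2$ put
  $\xi(f)=a(f,X)-\ell(f)$. Then $\xi$ is a centred Gaussian family with
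  $\E\,\xi(f)\xi(g)=a(f,g)$, and it is independent of~$Y$.
\end{lemma}

\begin{proof}
Substituting \eqref{e:SDE} into the definitions of $a$ and $\ell$ gives
\[
  \xi(f)=f(0)\cdot\Lambda^{-1}\bigl(X(0)-x^-\bigr)
    +\int_0^1\Sigma_1Df\cdot B_{11}\,dW_x
    -\int_0^1\Sigma_2A_{21}f\cdot B_{22}\,dW_y .
\]
So $\xi$ is centred and jointly Gaussian with $(X,Y)$. The three terms
are independent, and by the It\^o isometry their covariances are the
three terms of $a(f,g)$.

Let $\psi(u)=\E\bigl(\xi(f)X(u)\bigr)$. Multiply the integral form of
each equation in \eqref{e:SDE} by $\xi(f)$ and take expectations. The
It\^o isometry gives
\begin{align*}
  \psi(u)&=f(0)+\int_0^uA_{11}\psi\,dv+\int_0^uDf\,dv,\\
  \E\bigl(\xi(f)Y(u)\bigr)&=\int_0^uA_{21}\psi\,dv-\int_0^uA_{21}f\,dv .
\end{align*}
The first line says that $\psi(0)=f(0)$ and $D\psi=Df$, so $\psi=f$. The
second line therefore vanishes for every $u$. Being jointly Gaussian and
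uncorrelated, $\xi$ and $Y$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Existence, uniqueness and ergodicity follow from Lemmas \ref{L:BVP}
and~\ref{L:OU}. Let $(X,Y)$ solve \eqref{e:SDE}. Using
$\ell(\phi_k)=a(\phi_k,M)$, and then \eqref{e:parts} with the continuous
function $g=X-M$, we get
\begin{equation}\label{e:key}
  \xi(\phi_k)=a(\phi_k,X-M)=\lambda_k\scal{\phi_k,X-M}.
\end{equation}
Since $a(\phi_j,\phi_k)=\lambda_k\delta_{jk}$, Lemma~\ref{L:xi} shows
that the variables $\alpha_k=\lambda_k^{-1/2}\xi(\phi_k)$ are
independent, have law $\CN(0,1)$, and are jointly independent of~$Y$. By
\eqref{e:key},
\[
  X=M(Y)+\sum_k\lambda_k^{-1/2}\alpha_k\phi_k ,
\]
so the conditional distribution of $X$ given $Y$ is $\mu_Y$.
\end{proof}

\begin{remark}
  The uniform norm in Lemma~\ref{L:BVP} cannot be replaced by the $L^2$
  norm unless $A_{21}=0$. Take smooth, uniformly bounded functions $y_j$
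  which are supported in $[1-1/j,1]$ and equal $v\in\R^n$ near~$1$. Then
  $y_j\to0$ in $L^2$, whereas for $f\in\CD(\CL)$
  \[
    \scal{-\CL f,\,\CC A_{21}^*\Sigma_2y_j'}
    =\int_0^1\Sigma_2A_{21}f\cdot dy_j
    \longrightarrow\Sigma_2A_{21}f(1)\cdot v,
  \]
  and $f(1)$ and $v$ are arbitrary. Thus the $L^2$-bounded extension of
  $\CC A_{21}^*\Sigma_2\partial_u$ invoked in \cite{HSVW05}, to verify
  condition~\textit{c.}\ of Lemma~4.6 there, does not exist when
  $A_{21}\ne0$. The statement of the theorem is unaffected, and the proof
  above does not need such an extension.
\end{remark}


\section{Conditioning on End-Points}
\label{S:ends}

The proof of Lemma~\ref{L:xi} also showed that
\begin{equation}\label{e:repro}
  \E\bigl(\xi(f)X(u)\bigr)=f(u)\qquad\forall u\in[0,1],
\end{equation}
so $\xi(f)$ is uncorrelated with the signal wherever $f$ vanishes. This
takes care of end-point observations. Fix $J\subset\{0,1\}$ and suppose
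that $X(j)$ is observed for $j\in J$. If $0\in J$, we also allow the
deterministic initial condition $X(0)=x^-$.

\begin{theorem}\label{T:ends}
  For each $j\in J$, replace the boundary condition at $u=j$ in
  \eqref{e:SPDEb} by $x(t,j)=X(j)$, and change $\CD(\CL)$ and
  \eqref{e:BVP} accordingly. Then the conclusions of
  Theorem~\ref{T:main} hold, the invariant measure being the conditional
  distribution of $X$ given $Y$ and $(X(j))_{j\in J}$.
\end{theorem}

\begin{proof}
Take all test functions from
$H^1_J=\{f\in H^1\mid f(j)=0\ \forall j\in J\}$. If $0\in J$, the terms
containing $\Lambda$ then vanish and we omit them. The form $a$ is an
equivalent scalar product on $H^1_J$.

In \eqref{e:weak}, seek $g$ with prescribed values on $J$. The Riesz
theorem on $H^1_J$ applies after subtracting an affine function with
these values. The terms of \eqref{e:bdry} at the points of $J$ drop out,
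and restricting to $H^1_J$ can only increase the min-max values. So
Lemma~\ref{L:BVP} holds, with $M$ a continuous function of all the
observations and with $a(f,M)=\ell(f)$ for $f\in H^1_J$.

Lemma~\ref{L:xi} holds for $f\in H^1_J\cap H^2$ with the same proof, and
by \eqref{e:repro} this family is independent of
$\bigl(Y,(X(j))_{j\in J}\bigr)$. Finally, $X-M$ vanishes on $J$, so the
boundary terms in \eqref{e:parts} still vanish for $f=\phi_k$ and
$g=X-M$. Hence \eqref{e:key} holds and we conclude as before.
\end{proof}

When $A_{21}=0$, the path $Y$ is independent of $X$ and disappears from
the SPDE. The choices $J=\{0\}$, $J=\emptyset$ and $J=\{0,1\}$ then give
Theorems 3.3, 3.4 and~3.6 of \cite{HSVW05}, for a fixed starting point, a
Gaussian starting point and a bridge, respectively. In the last case the
invariant measure is weakly continuous in the prescribed value of $X(1)$,
so it is the usual bridge law for every such value.


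\section{Conclusions}
\label{S:conc}

The sampling theorems of \cite{HSVW05} all follow from one observation:
the drift of the SPDE, evaluated at the true signal, is independent of
the data and has covariance $-\CL$. In the eigenbasis of $\CL$ this says
that each coefficient of the signal has, conditionally on the data, the
stationary law of the corresponding mode of the SPDE.

Linearity is essential at the point where zero correlation is turned into
independence. The argument therefore does not replace the change of
measure used for nonlinear drifts in \cite{HSV07}, but it supplies the
Gaussian reference measures from which that analysis starts.


\end{document}
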